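\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\bb}{\mathsf b}
\newcommand{\ww}{\mathsf w}
\newcommand{\dd}{\mathsf d}
\newcommand{\ttt}{\mathsf t}
\newcommand{\eps}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vs}{\varsigma}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\dist}{dist}

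\begin{document}
\title[Correlations along the whole rough-smooth boundary]{Dimer-dimer correlations at all distances along the whole rough-smooth boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics of the inverse Kasteleyn matrix of a periodically weighted Aztec diamond of size $n$ for every pair of vertices within distance $o(n)$ of the rough-smooth boundary. The periods are arbitrary. The vertices may lie on either side of the boundary, near any of its points, cusps included, and at any distance from each other. The main terms are extended Airy and Pearcey kernels with unbounded arguments, and the error is small compared with the saddle point contributions. Johansson and Mason treated the rough side of one boundary point of the two-periodic model, at distances $o(\sqrt n)$. Beyond that range we find new decay laws for dimer-dimer correlations.
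\end{abstract}
\maketitle

\section{Introduction}

The ergodic Gibbs measures of a periodic dimer model are frozen, rough or smooth \cite{KOS}. Correlations decay like a power of the distance in a rough phase and exponentially in a smooth phase. A large Aztec diamond with periodic weights contains regions of both kinds, and one may ask how two dimers are correlated where these regions meet.

Johansson and Mason \cite{JM} gave uniform asymptotics for this problem in the two-periodic Aztec diamond of size $n$. Their dimers lie on the rough side of the point where the boundary meets the diagonal, at a macroscopic depth $\delta=o(1)$, and their distance is $O(\max\{n^{1/3},(n\sqrt\delta)^{1/2}\})$. In this range the main term is the kernel of an infinite-volume Gibbs measure. We remove the restrictions on the periods, the point, the side and the distance.

\begin{theorem}\label{main}
Let the weights be as in Section \ref{model}, and let $\bb_n,\ww_n$ be any black and white vertices at distance $o(n)$ from the rough-smooth boundary. Along every subsequence on which $\bb_n/n$ and $\ww_n/n$ converge, the entry $K^{-1}(\bb_n,\ww_n)$ of the inverse Kasteleyn matrix is eventually given by one of the formulas \eqref{I}, \eqref{II}, \eqref{III}, and the small factor in the error term of that formula tends to zero.
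\end{theorem}

Some consequences are derived in Section \ref{discussion}. Across the boundary, the $r^{-2}$ decay found in \cite{JM} persists up to $r\approx n\delta$ and is then replaced by $(n\delta)^{-1/2}r^{-3/2}$. Two dimers on the boundary at distance $r\gg n^{2/3}$ have covariance of order $n^{2/3}r^{-2}$. At macroscopic distance the covariance is a product of Airy or Pearcey functions and a ratio of theta functions.

In the two-periodic model the Airy kernel was found near the diagonal point, on the scale $n^{2/3}\times n^{1/3}$, by Chhita and Johansson \cite{CJ}. This was developed in \cite{BCJ} and led to convergence to the Airy line ensemble in \cite{CDF}. Duits and Kuijlaars \cite{DK} found the Pearcey kernel in the scaling window of a cusp. For general periods, Berggren and Borodin \cite{BB} obtained the phase diagram and the local limits. Berggren and Nicoletti \cite{BN} proved asymptotics and bounds for $K^{-1}$ in several regimes near the boundary, away from the cusps, in order to study height fluctuations. Kernel estimates near frozen boundaries of lozenge tilings appear in \cite{H}. We know of no earlier formula that is uniform over all these scales at a rough-smooth boundary.

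We start from the exact formula of Boutillier and de Tili\`ere \cite{BT}. The count of critical points and the shape of the global contours follow \cite{BB}, and we use the classical normal form for coalescing saddle points \cite{CFU,L}. That normal form bends the polar set of the double integral. The main new steps are to straighten this set without changing the exponent, by a flow in the spirit of Moser's method (Lemma \ref{normal}), and to estimate the resulting integral for all positions of the saddle points at once (Proposition \ref{estimate}).

\subsection{Definition of the model}\label{model}
We use the conventions of \cite{BT}. The vertices of the Aztec diamond are the points of $\{0,\dots,2n\}^2$ with odd coordinate sum. A vertex is black if its first coordinate is odd, and edges join diagonal neighbours.

Let $\Sigma$ be a compact Riemann surface of genus $\mathsf g\ge1$ with an antiholomorphic involution $z\mapsto\bar z$ whose fixed set consists of circles $\mathsf A_0,\dots,\mathsf A_{\mathsf g}$. We call $\mathsf A_1,\dots,\mathsf A_{\mathsf g}$ the \emph{ovals}. The circles cut $\Sigma$ into two halves. The closed half $\Sigma^+$ is a disc with $\mathsf g$ holes, and its outer boundary $\mathsf A_0$ is positively oriented. Let $\theta$ be the theta function and $E$ the prime form, with $E(u,v)\sim v-u$ near the diagonal. For a divisor put $E(\sum k_jz_j,u)=\prod E(z_j,u)^{k_j}$.

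Fix $\ttt\in(\R/\mathbb Z)^{\mathsf g}$ and periodic sequences of \emph{angles} $\alpha_j,\gamma_j,\beta_j,\delta_j$. These lie in four disjoint open arcs $I_\alpha,I_\gamma,I_\beta,I_\delta$ of $\mathsf A_0$, in this cyclic order. For a vertex or face $\mathsf x$ let
\[
\dd(\mathsf x)=\sum_{j\le\lceil \mathsf x_1/2\rceil}\gamma_j-\sum_{j\le\lfloor \mathsf x_1/2\rfloor}\delta_j-\sum_{j\le\lceil \mathsf x_2/2\rceil}\alpha_j+\sum_{j\le\lfloor \mathsf x_2/2\rfloor}\beta_j .
\]
Fock's Kasteleyn matrix has entries
\[
K(\ww,\bb)=\frac{E(\alpha,\beta)}{\theta(\ttt+\dd(\mathsf f))\,\theta(\ttt+\dd(\mathsf f'))},
\]
where $\mathsf f,\mathsf f'$ are the faces next to the edge $\ww\bb$, and $\alpha,\beta$ stand for the angles of the two train-tracks crossing it \cite[Section 2.2]{BT}. A dimer configuration has probability proportional to the product of the weights $|K(\ww,\bb)|$. Up to gauge equivalence this class contains the two-periodic model of \cite{JM} (see \cite[Section 2.3]{BT}), and every doubly periodic weighting with a smooth spectral curve of positive genus \cite{F,BCT}. The function $\theta$ is positive on $\R^{\mathsf g}$, so the entries of $K$ are bounded.

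\subsection{Kasteleyn's approach and dimer statistics}
By \cite{Ke}, the indicators of distinct edges $e=\ww\bb$ and $e'=\ww'\bb'$ have covariance
\begin{equation}\label{cov}
\corr(e,e')=-K(\ww,\bb)K(\ww',\bb')K^{-1}(\bb,\ww')K^{-1}(\bb',\ww).
\end{equation}
Put $\dd_n=\sum_{j\le n}(\beta_j-\delta_j)$, $\ttt_n=-\ttt-\dd_n$ and
\begin{gather*}
\phi_\bb(u)=\theta(u-\ttt-\dd(\bb))E(\dd_n-\dd(\bb),u),\qquad
\psi_\ww(v)=\theta(v+\ttt+\dd(\ww))E(\dd(\ww)-\dd_n,v),\\
\Omega(u,v)=\frac{\theta(\ttt_n+v-u)}{\theta(\ttt_n)E(u,v)}\phi_\bb(u)\psi_\ww(v),\qquad g_{\bb,\ww}=\phi_\bb\psi_\ww .
\end{gather*}
Then $g_{\bb,\ww}$ is a meromorphic $1$-form, and so is $\Omega$ in each variable. Apart from the diagonal, $\Omega$ has poles in $u$ only at the $\gamma_j,\delta_j$, and in $v$ only at the $\alpha_j,\beta_j$. By \cite[Theorem 13]{BT},
\begin{equation}\label{exact}
K^{-1}(\bb,\ww)=\frac1{(2\pi i)^2}\int_{C_2}\int_{C_1}\Omega(u,v)-\frac{1_{\bb_1>\ww_1}}{2\pi i}\int_{C_2}g_{\bb,\ww}.
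\end{equation}
Here $u\in C_1$ and $v\in C_2$. These are disjoint contractible counterclockwise loops, $C_1$ around the $\gamma_j$ and $C_2$ around the $\alpha_j$, and they enclose no other angles.

For a path $\Gamma$ in $\Sigma^+$ write $\hat\Gamma=\Gamma-\bar\Gamma$. For $z\in\Sigma^+\setminus\mathsf A_0$ define
\[
\K_z(\bb,\ww)=\frac1{2\pi i}\int_{\hat\Gamma}g_{\bb,\ww},
\]
where $\Gamma$ runs to $z$ from $I_\delta$ if $\bb_1>\ww_1$, and from $I_\gamma$ otherwise. The form $g_{\bb,\ww}$ has no poles in the starting arc, and loops around ovals cancel in $\hat\Gamma$. So $\K_z$ is well defined, and it is constant in $z$ along each oval. These are the kernels of the rough and smooth Gibbs measures \cite{BCT}.

\subsection{Dimer locations}
A \emph{location} of a vertex $\mathsf x$ is a point $x\in\R^2$ with $|x-\mathsf x/2n|\le1/n$. For the two ends of an edge we use its rescaled midpoint. Let $\boldsymbol\alpha,\boldsymbol\beta,\boldsymbol\gamma,\boldsymbol\delta$ be the averages of the four sequences over a period, viewed as real divisors, and set
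\[
h_x(u)=\log\big|E\big(x_2\boldsymbol\alpha+(1-x_2)\boldsymbol\beta-x_1\boldsymbol\gamma-(1-x_1)\boldsymbol\delta,\,u\big)\big|.
\]
This function is affine in $x$, invariant under conjugation, and harmonic on $\Sigma$ except for logarithmic poles at the angles. If $x,y$ are locations of $\bb,\ww$, then $e^{-nh_x}|\phi_\bb|$ and $e^{nh_y}|\psi_\ww|$ are bounded, locally uniformly away from the angles. Indeed, only boundedly many prime forms are left over, and the theta functions are shifted by real vectors.

Near a point $z_0$ of an oval, write $h_x=\re F_x$ with $F_x$ holomorphic and real on the oval. For a unit vector $\nu$, the derivatives $h^\nu=\partial_\nu h_x$ and $L_\nu=\partial_\nu F_x$ do not depend on $x$.

\begin{lemma}\label{zeros}
On each oval $h^\nu$ has exactly two critical points, both nondegenerate. For each $z_0$ on an oval there is a unique $x_0\in\R^2$ with $F_{x_0}'(z_0)=F_{x_0}''(z_0)=0$. It lies in $(0,1)^2$, the map $z_0\mapsto x_0$ is injective, and $F_{x_0}-F_{x_0}(z_0)$ vanishes at $z_0$ to order $d=3$ or $d=4$.
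\end{lemma}

The proof is in Section \ref{technical}. The points $x_0$ form the \emph{rough-smooth boundary} \cite{BB,BT}. We call $x_0$ \emph{regular} if $d=3$ and a \emph{cusp} if $d=4$. We write $\K=\K_{z_0}$ for the kernel of the adjacent smooth phase.

By \cite{CFU,L} there are local coordinates $\zeta_x$ near $z_0$, analytic in $x$ near $x_0$ and real on the oval, such that
\begin{equation}\label{cfu}
F_x=c_x+\vs P_x(\zeta_x),\qquad
P_x(\zeta)=\begin{cases}\zeta^3/3-s_1(x)\zeta,&d=3,\\ -\zeta^4/4+s_2(x)\zeta^2/2+s_1(x)\zeta,&d=4.\end{cases}
\end{equation}
Here $\vs=\pm1$, the functions $c_x,s_j$ are real analytic, $s_j(x_0)=0$, and $\zeta_x$ maps $\Sigma^+$ into the upper half-plane. We use $\zeta=\zeta_{x_0}$ as the coordinate at $z_0$, so $z_0$ corresponds to $0$. At a regular point $s_1$ is comparable to the signed distance to the boundary, and it is positive on the smooth side.

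By Lemma \ref{zeros} there is a unique unit vector $\nu_+$ with $L_{\nu_+}'(0)=0<L''_{\nu_+}(0)$. It is tangent to the boundary. For locations $x,y$ near $x_0$ put
\[
r=n|x-y|,\qquad \vt=\text{the angle in $[0,\pi]$ between $x-y$ and $\nu_+$},
\]
with $\vt=\pi/2$ if $x=y$. Our small parameter is
\[
\eta=n^{-1/d}+|x-x_0|+|y-x_0|+\max\{|\zeta|:P_x'(\zeta)P_y'(\zeta)=0\}.
\]
It tends to zero whenever $n\to\infty$ and $x,y\to x_0$. Constants depend only on the weights and on the boundary points under consideration.

\section{Asymptotic results}\label{results}

The formulas involve a real shift $\tau(x,y)=-\tau(y,x)=O(|x-y|)$ that does not depend on $n$. For a small fixed $\vt_0>0$, it vanishes when $\vt_0<\vt<\pi-\vt_0$. In the two remaining cones it is the critical value of an explicit analytic function, given in the proof of Lemma \ref{normal}. At a regular point,
\begin{equation}\label{tau}
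|\tau|\sim k_2|x-y|,\quad k_2=\tfrac12L''_{\nu_+}(0),\qquad\text{as }x,y\to x_0\text{ and }\sin\vt\to0 .
\end{equation}
If $\vs=1$ define
\[
P(u)=nP_x(u),\qquad Q(v)=nP_y(v-\tau(x,y)),\qquad G=P-Q.
\]
If $\vs=-1$, exchange $x$ and $y$ in this definition.

The model contours consist of rays from the origin. For $d=3$, $\cC_1$ runs from $\infty e^{-\pi i/3}$ to $\infty e^{\pi i/3}$, and $\cC_2$ from $\infty e^{-2\pi i/3}$ to $\infty e^{2\pi i/3}$. For $d=4$, $\cC_1$ is $i\R$ oriented upwards, and $\cC_2$ runs from $\infty e^{\pi i/4}$ to $\infty e^{3\pi i/4}$ and from $\infty e^{-3\pi i/4}$ to $\infty e^{-\pi i/4}$. Set
\[
\cB[B]=\frac1{(2\pi i)^2}\int_{\cC_2}dv\int_{\cC_1}du\,\frac{B(u,v)e^{P(u)-Q(v)}}{u-v},\qquad
\Phi[B]=\frac1{2\pi i}\int_{i\R}B(u,u)e^{G(u)}du,
\]
and $\cA[B]=\cB[B]-\Phi[B]$. We omit the argument when $B=1$. We use $\Phi$ and $\cA$ only for $\vt\le\vt_0$, where $G''(0)>0$.

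At a regular point put $X=n^{2/3}s_1(x)$, $Y=n^{2/3}s_1(y)$ and $T=n^{1/3}\vs\tau(x,y)$. Then we have the two branches of the extended Airy kernel,
\[
\cB=n^{-1/3}\int_0^\infty e^{tT}\Ai(X+t)\Ai(Y+t)\,dt,\qquad
\cA=-n^{-1/3}\int_{-\infty}^0 e^{tT}\Ai(X+t)\Ai(Y+t)\,dt.
\]
At a cusp, $\cB$ and $\cA$ are the branches of the extended Pearcey kernel, with the pole displaced by $\tau$.

These functions oscillate on the rough side, so we measure errors against an envelope. We first select a saddle point $p$ of $P$ and a set $S_Q$ of saddle points of $Q$.
\begin{itemize}
\item If $P'$ has a zero in the open upper half-plane, $p$ is that zero. Otherwise $p$ is the larger zero ($d=3$) or the middle zero ($d=4$).
\item If $Q'$ has a zero in the open upper half-plane, $S_Q$ consists of it. Otherwise $S_Q$ consists of the smaller zero ($d=3$) or of the two outer zeros ($d=4$).
\end{itemize}
The saddles have widths $\ell_p=\min_{k\ge2}|P^{(k)}(p)|^{-1/k}$ and $\ell_q=\min_{k\ge2}|Q^{(k)}(q)|^{-1/k}$. Define
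\begin{equation}\label{envelope}
\cE=\sum_{q\in S_Q}m_q\,\big|e^{P(p)-Q(q)}\big|,\qquad
m_q=\min\Big\{\frac{\ell_p\ell_q}{|p-q|},\ \ell_p+\im p,\ \ell_q+\im q\Big\}.
\end{equation}
The first entry of the minimum gives the size of the contribution of two separated saddles. The other two entries cap it when the saddles merge.

\begin{theorem}\label{near}
Let $x_0$ be any point of the rough-smooth boundary. There are positive constants $\eta_0,C_0,r_0$ such that the following holds for all vertices $\bb,\ww$ with locations $x,y$ for which $\eta\le\eta_0$. Put $a=e^{-n(F_x(0)-F_y(0))}\,(g_{\bb,\ww}/d\zeta)(0)$, which is bounded.

If $\vt\ge C_0\eta$ or $r\le\eta^{-2}$, then $\cB=O(\cE)$ and
\begin{equation}\label{I}
K^{-1}(\bb,\ww)=\K(\bb,\ww)+e^{n(c_x-c_y)}\big(a\,\cB+O(\eta\,\cE)\big).
\end{equation}
If $\vt\le\vt_0$ and $r\ge r_0$, then
\begin{equation}\label{II}
K^{-1}(\bb,\ww)=e^{n(c_x-c_y)}\Big(a\,\cA+O\big((\eta+\vt+r^{-1/2})(|\cA|+\cE)\big)\Big).
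\end{equation}
\end{theorem}

Whenever \eqref{I} does not apply, \eqref{II} applies and $\eta+\vt+r^{-1/2}=O(\eta)$. In \eqref{II} the kernel $\K$ has been absorbed into $\cA$, against which it may cancel to leading order. Both formulas extend to all orders (Remark \ref{orders}), which is useful at the isolated points where $a=0$.

For vertices near different boundary points, let
\[
J_x^+=\frac1{2\pi i}\int_{\cC_1}e^{nP_x(u)}du,\qquad J_x^-=\frac1{2\pi i}\int_{\cC_2}e^{-nP_x(v)}dv .
\]
At a regular point both equal $n^{-1/3}\Ai(X)$. Their envelopes are $\cE_x^+=\ell_p|e^{P(p)}|$ and $\cE^-_x=\sum_{q\in S_Q}\ell_q|e^{-Q(q)}|$, computed with $P=Q=nP_x$.

\begin{theorem}\label{far}
Let $x_0\ne y_0$ be points of the rough-smooth boundary, possibly on different components, with data $z_0,\zeta,\vs$ and $z_0',\zeta',\vs'$. Let $\eta$ be the sum of the small parameters of the pair $(x,x)$ at $x_0$ and the pair $(y,y)$ at $y_0$. For $\eta$ small enough,
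\begin{equation}\label{III}
K^{-1}(\bb,\ww)=\varepsilon_1(x_0)\varepsilon_2(y_0)\,e^{n(c_x-c_y)}\Big(a'J_x^{\vs}J_y^{-\vs'}+O\big(\eta\,\cE_x^{\vs}\cE_y^{-\vs'}\big)\Big).
\end{equation}
Here $a'=e^{-nh_x(z_0)+nh_y(z_0')}\Omega(z_0,z_0')/(d\zeta\,d\zeta')$ is bounded, and the signs satisfy $\varepsilon_1\varepsilon_2=-\vs$ at each boundary point.
\end{theorem}

Theorem \ref{main} follows from Theorem \ref{near} if the two limit points coincide, and from Theorem \ref{far} if they do not.

\section{Discussion}\label{discussion}

Let $e=\ww\bb$ and $e'=\ww'\bb'$ have locations $x$ and $y$. Put $\kappa_e=K(\ww,\bb)(g_{\bb,\ww}/d\zeta)(0)$, evaluated at the boundary point near $e$. These numbers are bounded. Since $g_{\bb,\ww'}g_{\bb',\ww}=g_{\bb,\ww}g_{\bb',\ww'}$, the prefactors in \eqref{cov} combine to $\kappa_e\kappa_{e'}$, and the exponentials $e^{\pm n(c_x-c_y)}$ cancel.

\subsection{Dimer-dimer correlations at an arbitrary angle}
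Near a regular point one formula covers all long distances. Write $\langle X\rangle=1+|X|$ and
\begin{gather*}
R=1+|X|^{1/2}+|Y|^{1/2}+|T|,\qquad \Lambda=R\,(|X-Y|+R|T|),\\
\Delta=(X-Y)^2-2T^2(X+Y)+T^4,\\
N_1=T\big[(X+Y-T^2)\Ai(X)\Ai(Y)-2\Ai'(X)\Ai'(Y)\big],\\
N_2=(T^2+X-Y)\Ai(X)\Ai'(Y)+(T^2-X+Y)\Ai'(X)\Ai(Y).
\end{gather*}

\begin{corollary}\label{long}
Let $x_0$ be regular. Suppose that $n\to\infty$, that $x,y\to x_0$, that $X$ and $Y$ are bounded above, and that $\Lambda\to\infty$. Then
\[
\corr(e,e')=n^{-2/3}\left[\kappa_e\kappa_{e'}\frac{N_1^2-N_2^2}{\Delta^2}+o\Big(\frac{R^2}{\langle X\rangle^{1/2}\langle Y\rangle^{1/2}\Delta}\Big)\right].
\]
\end{corollary}

\begin{proof}
The formula is invariant under $(X,Y,T)\mapsto(Y,X,-T)$, so we may take $\vs=1$. Measure $u,v$ and all lengths in units of $n^{-1/3}$. Since $\Lambda\le2R^3$, we have $R\to\infty$. It follows that
\[
\Delta\asymp\Lambda^2/R^2,\qquad |p-q|\ge c\Lambda/R^2,\qquad \ell_p\asymp\langle X\rangle^{-1/4},\qquad \ell_q\asymp\langle Y\rangle^{-1/4}.
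\]
Hence $\cE\le C\cE_0$, where $\cE_0=n^{-1/3}R\langle X\rangle^{-1/4}\langle Y\rangle^{-1/4}\Delta^{-1/2}$. Also $m_q=o(R)$. Indeed, $m_q\ge\eps R$ would force $|X|,|Y|\ge c_\eps R^2$, and then $m_q\le C_\eps R/\Lambda$. From $|X-Y|\le Crn^{-1/3}$, $|T|\le Crn^{-2/3}$ and $R\le Cn^{1/3}\eta$ we get $r\ge c\Lambda\to\infty$ and $\cE_0\ge c/r$.

Consider $K^{-1}(\bb,\ww')$. Along a subsequence, $\vt$ is either bounded below or tends to zero. In the first case we use \eqref{I}, where $\K$ is negligible by Lemma \ref{Kbound}, and we put $\cM=\cB$. In the second case $T>0$, and we use \eqref{II} with $\cM=\cA$. The rays of Lemma \ref{contours} then cross at a point $z$ with $\im z\asymp R$ and $|z|\le CR$. As $G'(z)=2Tz-T^2-X+Y$, we have $|G'(z)|\im z\ge c\Lambda$, so \eqref{star} holds. In both cases Proposition \ref{estimate} bounds $\cM[B]$, and
\[
e^{-n(c_x-c_y)}K^{-1}(\bb,\ww')=a\cM+o(\cE_0).
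\]

Put $\omega=v-T$, $\mu=u+\omega$ and $s=u-v$. The field $\partial_u+\partial_v$ annihilates $s$ and maps the exponent to $(s+T)\mu-(X-Y)$. Integrating by parts against $X-Y+T\mu$ gives
\[
\cM\big[s\mu(X-Y+T\mu)+T^2\mu^2-(X-Y)^2+2T\big]=0.
\]
Insert $\mu^2=2(X+Y)+2B-(s+T)^2$, where $B=u^2-X+\omega^2-Y$. The terms divisible by $s$ factor into Airy integrals, and we obtain
\[
\Delta\,\cM=n^{-1/3}(N_1+N_2)+2T\cM+2T^2\cM[B].
\]
Now $|T|/\Delta\le C/\Lambda$ and $T^2/\Delta\le C/R^2$. Moreover $B$ satisfies \eqref{Bbound} with $M=CR(1+m_q)=o(R^2)$. Therefore $\cM=n^{-1/3}(N_1+N_2)/\Delta+o(\cE_0)$. The other factor in \eqref{cov} has arguments $(Y,X,-T)$, which changes the sign of $N_1$ and preserves $N_2$ and $\Delta$.
\end{proof}

The exponential and constant regimes of \cite{JM} occur for bounded $\Lambda$, where Theorem \ref{near} is used as it stands. Below, $\simeq$ means equality up to the error in Corollary \ref{long}. We write $\delta=-s_1(x)$ and $\delta'=-s_1(y)$ for the depths of the two dimers.

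\subsection{Dimer-dimer correlations across the boundary}
Let $y-x$ have a fixed direction $\nu$ pointing into the rough region, and put $k_1=|\partial_\nu s_1(x_0)|>0$. Then $R|T|=o(|X-Y|)$, so the terms containing $T$ are negligible.

\smallskip\noindent\emph{Regime I.} For $\delta\gg n^{-2/3}$ and $\delta^{-1/2}\ll r\ll n\delta$,
\[
\corr(e,e')\simeq-\kappa_e\kappa_{e'}\frac{\sin^2\big(\tfrac23n(\delta'^{3/2}-\delta^{3/2})\big)}{\pi^2k_1^2r^2}.
\]
The phase differs from its linearisation in $r$ by $(1+o(1))k_1^2r^2/(4n\sqrt\delta)$. So the distance $(n\sqrt\delta)^{1/2}$ in \cite{JM} is exactly where the infinite-volume approximation stops being valid in these directions.

\smallskip\noindent\emph{Regime II.} For $\delta\ge0$ and $\max(n\delta,n^{1/3})\ll r\ll n$,
\[
\corr(e,e')\simeq-\kappa_e\kappa_{e'}\,n^{-2/3}\,\Ai(X)^2\Ai'(Y)^2/Y^2 .
\]
This oscillates with amplitude of order $\max(n\delta,n^{1/3})^{-1/2}r^{-3/2}$.

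\subsection{Dimer-dimer correlations along the boundary}
Here we use \eqref{tau}.

\smallskip\noindent\emph{Regime I.} For $\delta=\delta'\gg n^{-2/3}$ and $\delta^{-1}\ll r\ll n\sqrt\delta$,
\[
\corr(e,e')\simeq\frac{\kappa_e\kappa_{e'}}{4\pi^2k_2^2\,\delta r^2}.
\]

\smallskip\noindent\emph{Regime II.} For $X,Y$ bounded above and $\max(n\sqrt{|\delta|},n\sqrt{|\delta'|},n^{2/3})\ll r\ll n$,
\[
\corr(e,e')\simeq\kappa_e\kappa_{e'}\Ai(X)^2\Ai(Y)^2\frac{n^{2/3}}{k_2^2r^2}.
\]

\smallskip\noindent\emph{Regime III.} At macroscopic distance, \eqref{III} gives
\[
\corr(e,e')=\vs\vs'\kappa_e\kappa_{e'}\frac{\theta(\ttt_n+z_0'-z_0)\theta(\ttt_n+z_0-z_0')}{\theta(\ttt_n)^2E(z_0,z_0')^2}\,J_x^+J_x^-J_y^+J_y^-+O\big(\eta\,\cE_x^+\cE_x^-\cE_y^+\cE_y^-\big),
\]
with $E$ written in the coordinates $\zeta,\zeta'$. This includes cusps and dimers near different smooth regions.

\subsection{The smooth side and the cusps}
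For $X,Y\ge0$ the error in \eqref{I} is a true relative error, because $\cE\le C\cB$. To see this, note that
\[
\Ai(X+t)\ge c\langle X\rangle^{-1/4}e^{-\frac23X^{3/2}-t\sqrt X}\qquad\text{for }0\le t\le\langle X\rangle^{1/4}.
\]
Then integrate over $t\le\min(\langle X\rangle^{1/4},\langle Y\rangle^{1/4},|T-\sqrt X-\sqrt Y|^{-1})$.

At a cusp, $(s_1,s_2)$ are local coordinates by Lemma \ref{zeros}. If $n^{3/4}s_1$ and $n^{1/2}s_2$ are bounded at $x$ and $y$, then $\eta\asymp\cE\asymp n^{-1/4}$ and $n^{1/4}\tau\to0$. So the extended Pearcey kernel appears at every cusp. Outside this window, let $x$ be the cusp and let $y-x$ have a fixed non-tangential direction, with $n^{1/4}\le r\ll n$. The saddle belonging to $y$ has modulus $\asymp(r/n)^{1/3}$ and width $\asymp n^{-1/2}(r/n)^{-1/3}$. Hence \eqref{I} gives $\corr(e,e')=O(n^{-1/6}r^{-4/3})$.

\section{Reduction of $K^{-1}$ to a local integral}

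\begin{lemma}\label{crossing}
Let $\Gamma_1$ run from $I_\beta$ to $I_\alpha$ and $\Gamma_2$ from $I_\gamma$ to $I_\delta$, through the interior of $\Sigma^+$. Suppose that their endpoints are not angles and that they meet transversally. Then
\begin{equation}\label{cross}
K^{-1}(\bb,\ww)=\frac1{(2\pi i)^2}\int_{\hat\Gamma_2}\int_{\hat\Gamma_1}\Omega+\sum_{z\in\Gamma_1\cap\Gamma_2}\varepsilon_z\K_z(\bb,\ww),
\end{equation}
where $\varepsilon_z=1$ if $\Gamma_2$ crosses $\Gamma_1$ from left to right, and $\varepsilon_z=-1$ otherwise. Moreover $\sum\varepsilon_z=1$.
\end{lemma}

\begin{proof}
In \eqref{exact} take $C_j=\hat\Gamma_j$, with $\Gamma_j$ close to $\mathsf A_0$. Push the two ends lying between $I_\alpha$ and $I_\gamma$ past each other into these arcs. This creates one crossing $z$, with $\varepsilon_z=1$. It also produces the residue term $\frac1{2\pi i}\int_{\bar z}^zg_{\bb,\ww}$, along a path that passes between the $\alpha_j$ and the $\gamma_j$. Together with the last term of \eqref{exact} this is $\K_z$. So the lemma holds for these paths.

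Now replace $\Gamma_1$ by another admissible path $\Gamma_1'$. Fill the holes of $\Sigma^+$ to obtain a disc. Close up $\Gamma_1-\Gamma_1'$ by arcs in $I_\alpha$ and $I_\beta$, and let $m$ be the winding number of this cycle, extended symmetrically to $\Sigma$. It vanishes near $I_\gamma\cup I_\delta$, and $\hat\Gamma_1-\hat\Gamma_1'$ bounds the $2$-chain with multiplicity $m$. By the residue theorem in $u$, the double integral with $\Gamma_1$ minus that with $\Gamma_1'$ equals
\[
-\frac1{2\pi i}\int_{\hat\Gamma_2}m\,g_{\bb,\ww}=-\int_{\Gamma_2}m\,d\K_z=\sum_z(\text{jump of $m$ at $z$})\,\K_z .
\]
The jump is $-\varepsilon_z$ on $\Gamma_1$ and $+\varepsilon_z$ on $\Gamma_1'$, and the jumps sum to zero. Hence the right side of \eqref{cross} and $\sum\varepsilon_z$ are unchanged. The same argument applies to $\Gamma_2$.
\end{proof}

We shall use the following fact twice. If $h$ is $\pm h_x$ or $h^\nu$, then every component of a set $\{h<c\}$ in $\Sigma^+$ contains a pole at which $h=-\infty$. This is the minimum principle on the union of the component and its conjugate.

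\begin{lemma}\label{Kbound}
Let $Z\subset\Sigma^+\setminus\mathsf A_0$ be compact and let $\eps'>0$. Then
\[
|\K_z(\bb,\ww)|\le C_{Z,\eps'}\,e^{n(h_x-h_y)(z)+\eps'r}\qquad\text{for }z\in Z.
\]
If $\vt$ is bounded below and $\eta$ is small enough, then $\K=O(e^{n(c_x-c_y)-cr})$.
\end{lemma}

\begin{proof}
Let $\nu$ be the direction of $x-y$, so that $n(h_x-h_y)=rh^\nu$. Away from the angles $|g_{\bb,\ww}|\le Ce^{rh^\nu}$, so we may assume that $r$ is large.

Given $(z,\nu)$, choose a path to $z$ inside $\{h^\nu<h^\nu(z)+\eps'/2\}$ from a point of $\mathsf A_0$ next to a negative pole of $h^\nu$. The arc containing that pole contains no pole of $g_{\bb,\ww}$. It is either the starting arc in the definition of $\K_z$ or adjacent to it. So this path computes $\K_z$ and gives the bound. After a short extension the same path serves for all nearby $(z,\nu)$, and compactness gives uniformity.

For the last claim, take $z$ to be the minimum point of $h^\nu$ on the oval. By Lemma \ref{zeros}, $h^\nu(z)<L_\nu(0)$ unless $\nu=\nu_+$. Finally, $n(c_x-c_y)=r(L_\nu(0)+O(\eta))$ by \eqref{cfu}.
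\end{proof}

\begin{lemma}\label{paths}
There are paths $\Gamma_1$ from $I_\beta$ to $I_\alpha$ and $\Gamma_2$ from $I_\gamma$ to $I_\delta$ in $\Sigma^+$, both through $z_0$, such that $h_{x_0}<c_{x_0}$ on $\Gamma_1\setminus\{z_0\}$ and $h_{x_0}>c_{x_0}$ on $\Gamma_2\setminus\{z_0\}$. Near $z_0$,
\[
(\hat\Gamma_1,\hat\Gamma_2)=\begin{cases}(\varepsilon_1\cC_1,\varepsilon_2\cC_2),&\vs=1,\\(\varepsilon_1\cC_2,\varepsilon_2\cC_1),&\vs=-1,\end{cases}\qquad\text{with signs }\varepsilon_1\varepsilon_2=-\vs .
\]
\end{lemma}

\begin{proof}
On the four rays $\arg\zeta=j\pi/d$, $0\le j\le3$, the sign of $h_{x_0}-c_{x_0}$ alternates. Continue a short piece of each ray through the interior of $\Sigma^+$, keeping this sign, to a point of $\mathsf A_0$ next to a pole. The two negative arms form $\Gamma_1$ and the two positive arms form $\Gamma_2$.

In the filled disc these paths meet only at $z_0$, where they cross. So their endpoints interlace on $\mathsf A_0$. The negative poles lie in $I_\alpha\cup I_\beta$ and the positive ones in $I_\gamma\cup I_\delta$. Hence each of the four arcs contains one endpoint.

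The real rays cancel in $\hat\Gamma_j$, and what remains near $z_0$ is a model contour up to orientation. With the model orientations, the path giving $\cC_2$ crosses the path giving $\cC_1$ from right to left. On the other hand $\Gamma_2$ crosses $\Gamma_1$ from left to right, because $\sum\varepsilon_z=1$. This gives $\varepsilon_1\varepsilon_2=-\vs$.
\end{proof}

In the proof of Theorem \ref{near} we assume from now on that $\vs=1$. If $\vs=-1$, replace $F$ by $-F$ and exchange $(u,x)$ with $(v,y)$. This preserves $\vt$ and $F_x-F_y$. It also reverses the sign of $u-v$, which compensates for the change in $\varepsilon_1\varepsilon_2$.

Write $x=y+\rho\nu$ with $\rho=|x-y|$.

\begin{lemma}\label{normal}
For small $\vt_0$ and for $x,y$ near $x_0$, there are a shift $\tau$ as described in Section \ref{results} and a biholomorphism $\Theta:(z,z')\mapsto(u,v)$ between neighbourhoods of $(z_0,z_0)$ and $(0,0)$ of fixed size. The map $\Theta$ commutes with conjugation, and the following hold.
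\begin{enumerate}
\item[(a)] $n(F_x(z)-F_y(z'))=n(c_x-c_y)+P(u)-Q(v)$, and $z=z'$ if and only if $u=v$.
\item[(b)] The directions $\nu$ are covered by finitely many arcs, on each of which $\Theta$ and $\tau/\rho$ are analytic in $(y,\rho,\nu)$ up to $\rho=0$. At $y=x_0$, $\rho=0$, the map $\Theta$ fixes the origin and has derivative the identity there.
\item[(c)] All coefficients of $G$ are $O(r)$, and $G'(0)=r(L_\nu'(0)+O(\eta))$, where $|L_\nu'(0)|\asymp\sin\vt$. If $\vt\le\vt_0$ then $G''(0)\asymp r$, and if $\vt\ge\pi-\vt_0$ then $-G''(0)\asymp r$.
\end{enumerate}
\end{lemma}

This is proved in Section \ref{technical}. A subscript $\eps$ on $\cB$ or $\Phi$ will mean that the contours are cut off at modulus $\eps$. On each arc of directions we choose $\eps$ small first, and then $\eta_0$. For the arcs around $\pm\nu_+$ we also take $\vt_0\ll\eps$. This is harmless, because these two arcs are fixed before the others.

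\begin{proposition}\label{local}
There is a function $V$, holomorphic and uniformly bounded on a fixed bidisc, with $V(0,0)=a+O(\eta)$ and
\begin{equation}\label{red}
e^{-n(c_x-c_y)}(K^{-1}-\K)=\cB_\eps[V]+O(e^{-cn}).
\end{equation}
If $\vt\le\vt_0$, then also
\begin{equation}\label{gas}
e^{-n(c_x-c_y)}\K=-\Phi_\eps[V]+O(e^{G(0)-cr}).
\end{equation}
\end{proposition}

\begin{proof}
Near $z_0$, translate the paths of Lemma \ref{paths} by $it$, apply Lemma \ref{crossing}, and let $t\downarrow0$. The singularity of $\Omega$ is uniformly integrable, since the rays have different directions. Thus $K^{-1}-\K$ is the double integral over $\hat\Gamma_1\times\hat\Gamma_2$. For $x,y$ close to $x_0$, the part outside the $\eps$-bidisc is $O(e^{n(c_x-c_y)-cn})$. Inside the bidisc we have the integral over $\cC_1\times\cC_2$ of
\[
-\Omega=e^{n(F_x(u)-F_y(v))}\frac{V_0(u,v)}{u-v}\,du\,dv,
\]
where $V_0$ is holomorphic and bounded and $V_0(0,0)=a$.

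Pull the contours apart near the origin, to a distance $c\eps$ from each other. For $d=4$, first split $\cC_2$ into a left and a right wedge. No residue arises. If $c$ is small, the real part of $F_{x_0}(u)-F_{x_0}(v)$ is at most $-c'\eps^d$ on the boundary of the product chain.

Now apply $\Theta$. By Lemma \ref{normal}(a) the form becomes
\[
e^{n(c_x-c_y)}\,\frac{V(u,v)\,e^{P(u)-Q(v)}}{u-v}\,du\,dv,
\]
and by (b) $V$ has the stated properties. Also by (b), $|\Theta-\mathrm{id}|\le C\eps^2$ on the $\eps$-bidisc once $\eta$ is small. So the linear homotopy from the image chain back to the product chain avoids the diagonal. Its boundary stays in the set where $\re(P(u)-Q(v))\le-c'n\eps^d/2$. Stokes' theorem gives \eqref{red}.

Taking residues on the diagonal shows that $g_{\bb,\ww}=e^{n(c_x-c_y)}V(u,u)e^{G(u)}du$, where $u$ is a real local coordinate on $\Sigma$. Let $z_1$ be the point $u=i\eps$. Then $\K_{z_1}-\K=e^{n(c_x-c_y)}\Phi_\eps[V]$. For $\vt\le\vt_0$ we have $\re G(i\eps)=G(0)-G''(0)\eps^2/2\le G(0)-cr$. So Lemma \ref{Kbound}, applied to $\K_{z_1}$, gives \eqref{gas}.
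\end{proof}

\section{Uniform estimate of the local integral}

All critical points of $P$ and $Q$ are $O(\eta)$, and $cn^{-1/2}\le\ell_p,\ell_q\le C\eta$. In particular $m_q\le C\eta$ and $\cE\ge cn^{-1}e^{-Cn\eta^d}$. So terms of size $n^Ce^{-cn}$ are $O(\eta\cE)$. We integrate over the following contours, which are constructed in Section \ref{technical}.

\begin{lemma}\label{contours}
There are a constant $\varphi>0$ and polygonal paths $\sigma_P$ and $\sigma_Q=\bigcup_{q\in S_Q}\sigma_q$ in the closed upper half-plane with the following properties.
\begin{enumerate}
\item[(a)] $\sigma_P$ is a ray from a real point in direction $\pi/2\pm\varphi$. The path $\sigma_Q$ has boundedly many segments, each making an angle at least $\varphi$ with $\sigma_P$. All vertices are $O(\eta)$. The ends of $\hat\sigma_P$ and $\hat\sigma_Q$ lie strictly inside the same sectors of decay as the ends of $\cC_1$ and $\cC_2$. The two paths cross at most once, at a point $z=O(\eta)$.
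\item[(b)] $\re(P(u)-P(p))\le C-c|u-p|/\ell_p$ on $\sigma_P$, and $\re(Q(q)-Q(v))\le C-c|v-q|/\ell_q$ on $\sigma_q$.
\item[(c)] $\dist(q,\sigma_P)\ge c\ell_p$ and $\dist(p,\sigma_q)\ge c\ell_q$ for $q\in S_Q$.
\end{enumerate}
For $d=3$, $\sigma_P$ and $\sigma_Q$ are rays in the directions $\pi/2-\varphi$ and $\pi/2+\varphi$, which pass within $\ell_p$ of $p$ and within $\ell_q$ of $q$ respectively.
\end{lemma}

Fix a large $C_0$ and then a large $C_1$, and consider the condition
\begin{equation}\label{star}
\text{the paths cross at $z$, and}\quad \big(|G'(z)|+r^{1/2}\big)\im z>C_1 .
\end{equation}
If $\vt<C_0\eta$ and $r\le\eta^{-2}$, then $|G'(z)|\le Cr\eta$. We choose $C_1$ so that \eqref{star} fails in this case.

\begin{proposition}\label{estimate}
Let $B$ be holomorphic on the closed $\eps$-bidisc. Suppose that for a fixed $k$ and every $q\in S_Q$,
\begin{equation}\label{Bbound}
|B(u,v)|\le M\Big(1+\frac{|u-p|}{\ell_p+m_q}+\frac{|v-q|}{\ell_q+m_q}\Big)^k .
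\end{equation}
\begin{enumerate}
\item[(a)] If $\vt\ge C_0\eta$, or if \eqref{star} fails, then $\cB_\eps[B]=O(M\cE)$.
\item[(b)] If $\vt\le\vt_0$ and \eqref{star} holds, then $\cB_\eps[B]-\Phi_\eps[B]=O(M\cE)$. In this case $\cE\ge cr^{-1}e^{G(0)-C\eta r}$.
\end{enumerate}
The same holds without the cut-offs if $B$ is a polynomial satisfying \eqref{Bbound} on $\C^2$.
\end{proposition}

\begin{proof}
Deform the contours to $\hat\sigma_P$ and $\hat\sigma_Q$. The connecting arcs at modulus $\eps$, and the tails in the polynomial case, contribute $O(Mn^Ce^{-cn})$. Up to this error, the residue theorem gives
\begin{equation}\label{split}
\cB_\eps[B]=\frac1{(2\pi i)^2}\int_{\hat\sigma_Q}\int_{\hat\sigma_P}\frac{Be^{P(u)-Q(v)}}{u-v}\,du\,dv+\frac1{2\pi i}\int_{\bar z}^zB(u,u)e^{G(u)}du .
\end{equation}
The last term is absent if there is no crossing. Fix $q$ and write
\[
D(u,v)=1+|u-p|/\ell_p+|v-q|/\ell_q .
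\]
In Steps 1 and 2 we assume $\ell_p\le\ell_q$. The other case is symmetric.

\smallskip\noindent\emph{Step 1: the double integral.}
Since $|u-\bar v|\ge|u-v|$ in the upper half-plane, it suffices to treat $\sigma_P\times\sigma_q$. There $|p-q|+\ell_q\le|u-v|+D\ell_q$. By Lemma \ref{contours}(c), also $c\ell_q\le|v-p|\le|u-v|+D\ell_p$. Together these give
\[
\frac1{|u-v|}\le\frac{CD^2}{|p-q|+\ell_q}\Big(1+\frac{\ell_p}{|u-v|}\Big).
\]
By Lemma \ref{contours}(b), the rest of the integrand is at most $CMe^{-cD}|e^{P(p)-Q(q)}|$. The integral of $e^{-cD}$ is $O(\ell_p\ell_q)$. By transversality, the integral of $\ell_p/|u-v|$ over $\{|u-v|\le\ell_p\}$ is $O(\ell_p^2)$. As $\ell_p\ell_q/(|p-q|+\ell_q)\le m_q$, the double integral is $O(M\cE)$.

\smallskip\noindent\emph{Step 2: the crossing point.}
Let $z\in\sigma_q$, and put $D=D(z,z)$ and
\[
\lambda=\min\big\{\im z,\ (|G'(z)|+r^{1/2})^{-1}\big\}.
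\]
Then $|G^{(j)}(z)|\le C\lambda^{-j}$ for $j\ge1$. We claim that
\begin{equation}\label{endpoint}
|e^{G(z)}|\le Ce^{-cD}|e^{P(p)-Q(q)}|,\qquad \lambda\le CD^Cm_q .
\end{equation}
The first bound is Lemma \ref{contours}(b). For the second, note that $\lambda\le\im z\le D(\ell_p+\im p)$, and likewise for $q$. It remains to prove $\lambda|p-q|\le CD^C\ell_p\ell_q$. We use $|p-q|\le D\ell_q$.

Suppose that $\lambda\le4D\ell_q$. It is enough to show $\lambda\le CD^C\ell_p$, so we may assume $\lambda\ge D\ell_p\ge|z-p|$. Taylor expansion about $z$ gives $|G^{(j)}(p)|\le C\lambda^{-j}$. Expansion about $q$ gives $|Q^{(j)}(p)|\le CD^d\ell_q^{-j}\le CD^{2d}\lambda^{-j}$. Hence $|P^{(j)}(p)|\le CD^{2d}\lambda^{-j}$ for all $j$, and so $\lambda\le CD^{2d}\ell_p$.

Suppose that $\lambda>4D\ell_q$. Then $\im p\ge3\max(|p-q|,\ell_p)$. The other zeros of $P'$ are at distance at least $\im p$ from $p$. Factoring $P'$, we get $|P''(p)|\ge c\ell_p^{-2}$ and $|P'(q)|\ge c|p-q|\ell_p^{-2}$. But $P'(q)=G'(q)$, and $|G'(q)|\le C/\lambda$ because $|q-z|\le\lambda$. So $\lambda|p-q|\le C\ell_p^2$. This proves \eqref{endpoint}.

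\smallskip\noindent\emph{Step 3: the single integral.}
Call a path from $z$ \emph{good} if its length up to any point $u$ is $O(|u-z|)$ and
\[
\re(G(u)-G(z))\le C-c|u-z|/\lambda
\]
along it. By \eqref{Bbound} and \eqref{endpoint}, the integral of $Be^G$ over a good path or its conjugate is $O(M\cE)$. For (a) we find a good path from $z$ to $\R$. For (b) we find one from $z$ to $i\eps$.

If \eqref{star} fails, then $\im z\le C\lambda$, and the vertical segment is good.

Suppose that $\min(\vt,\pi-\vt)\ge C_0\eta$. By Lemma \ref{normal}(c), $|G'(0)|\ge cC_0r\eta$. So $|G'(u)/G'(0)-1|\le1/10$ for $|u-z|\le2\im z$. Go from $z$ to $\R$ in direction $-\pi/6$ if $G'(0)<0$, and in direction $-5\pi/6$ if $G'(0)>0$. Along this segment $\re G$ decreases at rate at least $c|G'(z)|$, and $r|u-z|\le C|G'(z)|$. So the segment is good.

Suppose that $\min(\vt,\pi-\vt)\le\vt_0$. Then $G'$ has a real zero $u_*=O(\eta+\sin\vt)$, and
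\[
G'(u)=G''(u_*)(u-u_*)(1+O(\eps))\qquad\text{for }|u|\le\eps .
\]
By reflection we may assume $\re z\ge u_*$. If $G''(u_*)<0$, go from $z$ to $\R$ in direction $\xi=e^{-\pi i/6}$. If $G''(u_*)>0$, go in direction $\xi=e^{2\pi i/3}$ until $|u|=\eps$. In both cases the argument of $-G''(u_*)(u-u_*)\xi$ lies in $[-\pi/3,\pi/3]$, and $|u-u_*|\ge\frac12(|z-u_*|+|u-z|)$. Therefore
\[
\re(G(u)-G(z))\le-c\big(|G'(z)||u-z|+r|u-z|^2\big).
\]
In the first case the path is good, and this completes (a).

In the second case assume \eqref{star}. Then $1/\lambda=|G'(z)|+r^{1/2}\le Cr$, and the path is good so far. Continue along $|u|=\eps$ to $i\eps$, and in the polynomial case along the imaginary axis to $i\infty$. There $\re(G(u)-G(z))\le-cr|u|^2$, so the path remains good. Hence the single integral in \eqref{split} equals $\Phi_\eps[B]+O(M\cE)$. Finally, \eqref{endpoint} gives $\cE\ge c\lambda|e^{G(z)}|\ge cr^{-1}e^{G(0)-C\eta r}$.
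\end{proof}

\begin{proof}[Proof of Theorem \ref{near}]
The function $B=V-a$ satisfies $|B|\le C(\eta+|u|+|v|)$. So \eqref{Bbound} holds with $M=C\eta$ and $k=1$. Under the hypothesis of \eqref{I}, Proposition \ref{estimate}(a) applies to $B$ and to the constant $1$. Together with \eqref{red} this proves \eqref{I} and the bound $\cB=O(\cE)$.

Now let $\vt\le\vt_0$ and $r\ge r_0$. Adding \eqref{red} and \eqref{gas} gives
\[
e^{-n(c_x-c_y)}K^{-1}=a\cA+\cB_\eps[B]-\Phi_\eps[B]+O(e^{-cn}+e^{G(0)-cr}).
\]
If \eqref{star} holds, Proposition \ref{estimate}(b) bounds the remainder by $C(\eta+r^{-1/2})\cE$.

If \eqref{star} fails, then $\cB_\eps[B]=O(\eta\cE)$ and $|\Phi|\le|\cA|+C\cE$. Laplace's method on the vertical line through $u_*$ gives $\Phi\asymp r^{-1/2}e^{G(u_*)}$ and
\[
|\Phi_\eps[B]|\le C(\eta+\vt+r^{-1/2})\,\Phi .
\]
Since $G(0)-G(u_*)\le Cru_*^2$ and $u_*\ll\eps$, we also have $e^{G(0)-cr}\le Cr^{-1/2}\Phi$. This proves \eqref{II}.
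\end{proof}

\begin{remark}\label{orders}
Let $V_k$ be the Taylor polynomial of $V$ of degree less than $k$, and take $B=V-V_k$. The same proof gives \eqref{I} and \eqref{II} with main terms $\cB[V_k]$ and $\cA[V_k]$, and with the small factors raised to the power $k$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{far}]
Take $\Gamma_1$ from Lemma \ref{paths} for $x_0$, and $\Gamma_2$ from the same lemma for $y_0$. Since $z_0\ne z_0'$, we may arrange that they meet only at finitely many interior points, transversally. Lemma \ref{crossing} applies, because the paths can be pushed off the ovals without changing either side of \eqref{cross}.

At each crossing $z$ we have $h_{x_0}(z)-h_{y_0}(z)<c_{x_0}-c_{y_0}$. By Lemma \ref{Kbound}, $\K_z=O(e^{n(c_x-c_y)-cn})$ for small $\eta$. The same bound holds for the part of the double integral away from $(z_0,z_0')$.

Near $(z_0,z_0')$ the form $\Omega$ has no pole. In the coordinates $u=\zeta_x$ and $v=\zeta'_y$ it equals
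\[
e^{n(c_x-c_y)}\big(a'+O(\eta+|u|+|v|)\big)\,e^{n\vs P_x(u)-n\vs'P_y(v)}\,du\,dv .
\]
Deform each contour to the corresponding path of Lemma \ref{contours}. The constant term gives the main term of \eqref{III}, with the signs from Lemma \ref{paths}. Part (b) of Lemma \ref{contours} bounds the rest.
\end{proof}

\section{Some technical lemmas}\label{technical}

\begin{proof}[Proof of Lemma \ref{zeros}]
Let $h$ be $h_x$ or $h^\nu$. Suppose it has $N$ poles, whose signs change $k$ times around $\mathsf A_0$. The form $\partial h$ has $N+2\mathsf g-2$ zeros. By symmetry, a critical point of $h$ along a real circle is a zero of $\partial h$. So there is a zero between any two consecutive poles of equal sign, and there are two zeros of odd order on each oval. This leaves $k-2$ further zeros.

For $h^\nu$, the coefficients of $\boldsymbol\alpha,\boldsymbol\gamma,\boldsymbol\beta,\boldsymbol\delta$ are $\nu_2,-\nu_1,-\nu_2,\nu_1$. Hence $k=2$, which proves the first claim. In particular the linear map $\nu\mapsto(L_\nu'(z_0),L_\nu''(z_0))$ is invertible, so $x_0$ exists and is unique.

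For $h_{x_0}$ a multiple zero forces $k=4$, which means $x_0\in(0,1)^2$. A zero of order two or three on an oval uses both further zeros, and a higher order is impossible. So $d\in\{3,4\}$, and there is no other multiple zero on the ovals.
\end{proof}

\begin{proof}[Proof of Lemma \ref{normal}]
In the coordinates $\zeta=\zeta_x(z)$ and $\omega=\zeta_y(z')$, the exponent is $c_x-c_y+f$ with $f=P_x(\zeta)-P_y(\omega)$. The diagonal becomes a curve $\zeta=\omega+\rho\chi(\omega)$, where $\chi$ is analytic in $(\omega,y,\rho,\nu)$. We call $y=x_0$, $\rho=0$ the \emph{base} parameters. Differentiating \eqref{cfu} there gives
\begin{equation}\label{Lnu}
L_\nu=\partial_\nu c_x+\partial_\nu P_x+P_{x_0}'\chi .
\end{equation}

Let $\Psi_t$ be the flow of
\[
\dot\zeta=P_y'(\omega),\qquad \dot\omega=P_x'(\zeta).
\]
It preserves $f$. At the base parameters the vector field vanishes to second order at the origin. So for $t$ in any bounded subset of $\C$, $\Psi_t$ is defined on a small bidisc for all nearby parameters. At the base it equals the identity up to second order terms.

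For $\rho=0$ the flow preserves the line $\zeta=\omega$. We can therefore define an analytic function $H$ by
\[
(\zeta_t,\omega_t)=\Psi_t(\omega+\rho\chi(\omega),\omega),\qquad \zeta_t-\omega_t=\rho H(t,\omega).
\]
We have $H(0,\omega)=\chi(\omega)$. At the base, $\omega_t=\omega+O(\omega^2)$, and by \eqref{Lnu}
\[
\partial_tH=-\partial_\nu P_x'(\omega_t)-P''_{x_0}(\omega_t)H=-L_\nu'(\omega)-P_{x_0}''(\omega)\big(H-\chi(\omega)\big)+O(\omega^2).
\]
Since $P_{x_0}''(0)=0$, it follows that $H(t,0)=\chi(0)-tL_\nu'(0)$.

We look for a real number $\tau_1$ and a real analytic function $t(\omega)$, both analytic in the parameters, such that $H(t(\omega),\omega)=\tau_1$.

If $\nu\ne\pm\nu_+$, then $L_\nu'(0)\ne0$. The implicit function theorem gives a solution with $\tau_1=0$ for all parameters near the base and all directions near $\nu$.

If $\nu=\nu_+$, then at the base
\[
H(t,\omega)=\chi(0)+\big(\chi'(0)-tL_\nu''(0)\big)\omega+O(\omega^2).
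\]
So $H$ has a nondegenerate real critical point at $(t,\omega)=(\chi'(0)/L_\nu''(0),0)$. This critical point persists for nearby parameters and directions. Let $\tau_1$ be the critical value. By the Morse lemma with parameters, the set $\{H=\tau_1\}$ is locally a union of two transversal smooth branches that depend analytically on the parameters. At the base one branch is $\{\omega=0\}$. The other is therefore a graph $t=t(\omega)$, and it remains one for nearby parameters.

In both cases put $\tau=\rho\tau_1$ and $\Psi(\zeta,\omega)=\Psi_{t(\omega)}(\zeta,\omega)$. This map preserves $f$ and sends the curve into the line $\zeta-\omega=\tau$. At the base it is the identity up to second order terms, so it is locally biholomorphic. For directions near $-\nu_+$, use the map for $(y,x)$ with the two variables exchanged. This makes $\tau$ antisymmetric. The directions with $\vt_0\le\vt\le\pi-\vt_0$ form a compact set, which is covered by finitely many arcs of the first kind. Setting $(u,v)=\Psi(\zeta,\omega)+(0,\tau)$ gives (a) and (b).

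The polynomial $G/r$ is analytic in the parameters. By \eqref{Lnu}, at the base it equals
\[
\partial_\nu P_x+\tau_1P_{x_0}'=L_\nu-L_\nu(0)+(\tau_1-\chi)P_{x_0}' .
\]
Its first derivative at $0$ is $L_\nu'(0)$. For $\nu=\pm\nu_+$ we have $\tau_1=\chi(0)$, so its second derivative at $0$ is $L_\nu''(0)$. This proves (c). For $d=3$, \eqref{Lnu} also gives $L_\nu''(0)=2\chi(0)$, which yields \eqref{tau}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{contours}]
Let $W$ be $P/n$ or $Q/n$. For a critical point $p$ put $N(t)=\sum_{k\ge2}|W^{(k)}(p)|t^k$. Call a path through $p$ \emph{descending} if $\re(W(u)-W(p))\le-cN(|u-p|)$ on it, and \emph{ascending} if this holds for $-W$. We first construct descending paths for $P$ and ascending paths for $Q$. We may translate $W$ along $\R$, and for $d=4$ we may reflect it. The constant $\varphi$ is small, and all lines are restricted to the upper half-plane.

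\smallskip\noindent\emph{The cubic.}
After centring, $W(p+h)-W(p)=ph^2+h^3/3$, where $p\ge0$ or $p\in i\R_{>0}$. For $h=te^{i(\pi/2-\varphi)}$ the real part is
\[
-t^2\big(\re p\cos2\varphi+\im p\sin2\varphi+\tfrac t3\sin3\varphi\big).
\]
For $t\ge-\im p/\cos\varphi$ this is at most $-ct^2(|p|+|t|)$. So this ray is descending. Its mirror image is ascending, since $W$ is odd up to a constant.

\smallskip\noindent\emph{The quartic with real zeros} $p_1\le p_2\le p_3$.
Put $a=p_2-p_1$ and $b=p_3-p_2$, and assume $a\ge b$. Then
\[
W(p_2+h)-W(p_2)=\tfrac12abh^2-\tfrac13(a-b)h^3-\tfrac14h^4 .
\]
In direction $\pi/2+\varphi$ each term has real part at most $-c$ times its modulus, so this ray is descending. At $p_3$ all Taylor coefficients of positive order are nonpositive, so the ray in direction $\pi/3$ is ascending. Symmetrically, so is the ray from $p_1$ in direction $2\pi/3$.

\smallskip\noindent\emph{The quartic with zeros} $\pm ib$ and $-a$, where $a\ge0$ and $b>0$.
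Now $N(t)\asymp t^2(b+t)(a+b+t)$ and
\begin{equation}\label{quartic}
W(ib+h)-W(ib)=b^2h^2-iabh^2-\tfrac13ah^3-ibh^3-\tfrac14h^4 .
\end{equation}
For $h=te^{i(\pi/2+\varphi)}$ the real part is
\[
-t^2\Big[\big(b^2\cos2\varphi+bt\cos3\varphi+\tfrac14t^2\cos4\varphi\big)+a\big(b\sin2\varphi+\tfrac13t\sin3\varphi\big)\Big].
\]
For $t\ge-b/\cos\varphi$, the first bracket is at least $c(b+|t|)^2$, since it equals $(b+t/2)^2$ at $\varphi=0$. The second bracket is at least $c(b+|t|)$. So this ray is descending.

The ascending path has two arms. The right arm is the ray from $ib$ in direction $\pi/5$. On it all five terms of \eqref{quartic} have real part at least $c$ times their modulus.

The left arm begins horizontally. For $h=-t$ with $0\le t\le a+b$, the real part of \eqref{quartic} is
\[
t^2\big(b^2+\tfrac13at-\tfrac14t^2\big)\ge ct^2(b^2+at).
\]
This inequality follows from concavity in $t$, because at $t=a+b$ the bracket is the positive definite form $\frac34b^2-\frac16ab+\frac1{12}a^2$. For $t\ge b/2$ the right side is at least $cN(t)$.

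On $0\le t\le b$ we dent the path to $h=-t-i\varphi\mu(t)$, where $\mu(t)=\min(t,b-t)$. We have $\im W'(ib-t)=bt(2a-3t)$, and $|W''|\le Cb(a+b)$ for $|h|\le2b$. So the dent changes the real part by at least $\varphi ab\,t\mu(t)-C\varphi b^2t^2$. For small $\varphi$, the dented path is therefore ascending on all of $[0,a+b]$.

From $ib-(a+b)$ continue in direction $3\pi/4$, with arclength parameter $t$. There $\arg(u+a)=3\pi/4$ and $W'(u)=-(u+a)(u^2+b^2)$, so
\[
\frac d{dt}\re W=2|u+a|\,|\re u|\im u\ge t^3 .
\]
Thus $\re(W(u)-W(ib))\ge c(a+b)^4+t^4/4$, and this part is ascending too. The whole path is a graph over $\R$ with slopes in $[-1,1]$.

\smallskip\noindent\emph{Translation.}
Translate a descending path for $P$ by at most $\ell_p$. At distance $t$ from $p$, this changes $P$ by $O_K(1)$ if $t\le K\ell_p$, and by at most $(C/K)nN(t)$ if $t\ge K\ell_p$. Since $nN(t)\ge t/\ell_p$ for $t\ge\ell_p$, property (b) holds after any such translation. The same is true for $Q$.

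To obtain (c), translate $\sigma_P$ horizontally by at most $\ell_p$, and each $\sigma_q$ by at most $\ell_q$. We move the cubic ray horizontally, the two quartic rays away from each other, and the graph upwards. In each case some such translate keeps the required distance from the at most two points to be avoided.

Finally, a ray in direction $\pi/2\pm\varphi$ crosses each of the three kinds of path $\sigma_Q$ at most once. The remaining assertions in (a) are read off from the construction.
\end{proof}

\end{document}
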